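\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[1]
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
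\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[The span of three-variable Mahler measures]{The modular and Dirichlet $L$-values spanned by three-variable Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samart evaluated the Mahler measures of eight members of the families $(x+x^{-1})(y+y^{-1})(z+z^{-1})+k^{1/2}$, $(x+x^{-1})^2(y+y^{-1})^2(1+z)^3z^{-2}-k$ and $x^4+y^4+z^4+1+k^{1/4}xyz$ in the form $r_1L'(f,0)+r_2L'(\chi,-1)$. We give a closed formula at all CM parameters, with no condition on the class group or the conductor; in the last two families a bounded region of parameters is excluded. We then prove a converse. In each family, the Mahler measures at the CM parameters in an arbitrarily small disc span exactly the $\Q$-vector space given by the $L$-values of all newforms of weight $3$ and $1$ with real coefficients and of all odd quadratic characters. In particular, for every rational newform $f$ of weight $3$ and every odd quadratic $\chi$, both $L'(f,0)$ and $L'(\chi,-1)$ are rational combinations of these Mahler measures.
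\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Mahler measure $m(P)$ of a nonzero Laurent polynomial $P$ is the mean value of $\log|P|$ on the unit torus. Its link with $L$-functions goes back to Smyth's formula $m(1+x+y)=L'(\chi_{-3},-1)$ \cite{Smyth}; we write $\chi_D$ for the Kronecker symbol $\left(\frac{D}{\cdot}\right)$. Rodriguez Villegas \cite{RV} obtained $L$-values of CM elliptic curves by turning two-variable Mahler measures into Eisenstein--Kronecker series, and Bertin \cite{Bert} carried this method over to $K3$ surfaces. Rogers \cite{Rogers} then introduced the functions
\begin{align*}
f_2(k)&=2m\left((x+x^{-1})(y+y^{-1})(z+z^{-1})+k^{1/2}\right),\\
f_3(k)&=m\left((x+x^{-1})^2(y+y^{-1})^2(1+z)^3z^{-2}-k\right),\\
f_4(k)&=4m\left(x^4+y^4+z^4+1+k^{1/4}xyz\right).
\end{align*}
Samart \cite[Thm.~1.4]{Samart} proved, for eight pairs $(j,k)$, that
\begin{equation}\label{E:Samart}
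f_j(k)=r_1L'(f,0)+r_2L'(\chi,-1),\qquad r_1,r_2\in\Q,
\end{equation}
with $f$ a newform of weight $3$ with rational coefficients and $\chi$ an odd quadratic character. Longer formulas of the same kind were conjectured in \cite{SamartII}.

Many of them have since been proved, by Zheng, Guo and Qin \cite{ZGQ}, Guo, Peng and Qin \cite{GPQ}, Fei \cite{Fei}, He and Ye \cite{HY}, and Zheng \cite{ZhengI,ZhengIII}. These evaluations rest on genus theory. Zheng \cite{ZhengIII} conjectured that general CM parameters call for ray class $L$-values, and Men{\dj}u\v{s}i\'c \cite{Men} found the formula for $f_4$ at the points $(1+\sqrt{-d})/2$, where $-d$ is a fundamental discriminant with $3<d\equiv3\pmod 8$, and for $d=27$. All of these results start from a parameter and produce $L$-values. We do this for every discriminant and every ideal class, and we also answer the opposite question: which $L$-values can be recovered from the Mahler measures?

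Fix $j\in\{2,3,4\}$. Put $N=6-j$, let $\kappa=16,27,64$ for $j=2,3,4$ respectively, and for $\tau$ in the upper half-plane $\HH$ set
$$t(\tau)=\left(\frac{\eta(\tau)}{\eta(N\tau)}\right)^{24/(N-1)},\qquad s_j(\tau)=\frac{(t(\tau)+\kappa)^2}{t(\tau)}.$$
This is the parametrization used in \cite{Rogers,Samart}. We call $k$ \emph{singular} if $k=s_j(\tau)$ with $\tau$ in an imaginary quadratic field $K$, and we then say that $k$ belongs to $K$. Singular parameters are algebraic.

The $k$ for which the polynomial defining $f_j(k)$ has a zero on the unit torus form a compact set, which contains $[0,4\kappa]$ (take $z=1$ if $j=3$, and $x=1$, $y=z$ if $j=4$). Let $U_j$ be the unbounded component of its complement. We call $k$ \emph{admissible} if it lies in the closure of $U_j$. For $j=2$ every complex number is admissible. For $j=3$ and $j=4$ the inadmissible parameters lie in $|k|<128$ and $|k|<256$ respectively.

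Let $g$ be a cuspidal newform, of any level and character, with real coefficients. Its coefficient field $\Q(g)$ is totally real. For $r\in\Q(g)$ put
$$\ell(g,r,s)=\sum_{\sigma:\Q(g)\to\R}\sigma(r)L'(g^\sigma,s).$$
Let $\cL_3$ be the $\Q$-span of the numbers $\ell(g,r,0)$ with $g$ of weight $3$. Let $\cL_1$ be the $\Q$-span of the numbers $\ell(g,r,-1)$ with $g$ of weight $1$ and of the numbers $L'(\chi,-1)$ with $\chi$ odd, primitive and quadratic. Our main result is the following.

\begin{theorem}\label{T:Main}
Let $j\in\{2,3,4\}$ and $\cL=\cL_3+\cL_1$.
\begin{enumerate}
\item[(i)] If $k$ is singular and admissible, then $f_j(k)\in\cL$.
\item[(ii)] Let $V\subset\C$ be any nonempty open set of admissible parameters. Then the numbers $f_j(k)$, with $k\in V$ singular, span $\cL$ over $\Q$.
\end{enumerate}
\end{theorem}

Thus every possible right-hand side of \eqref{E:Samart} occurs, in each of the three families, once linear combinations are allowed on the left.

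\begin{corollary}\label{C:All}
Let $f$ be any newform of weight $3$ with rational coefficients, let $\chi$ be any odd primitive quadratic character, and let $r_1,r_2\in\Q$. For $j$ and $V$ as above, there are rational numbers $n_i$ and finitely many singular parameters $k_i\in V$, all belonging to the CM field of $f$, such that
$$r_1L'(f,0)+r_2L'(\chi,-1)=\sum_i n_if_j(k_i).$$
\end{corollary}

Rogers \cite[Prop.~2.2]{Rogers} showed that
$$f_2(k)=\Re\left(\log k-\frac8k\,{}_5F_4\biggl(\genfrac{}{}{0pt}{}{\frac32,\frac32,\frac32,1,1}{2,2,2,2};\frac{64}{k}\biggr)\right)\qquad(|k|\geq64),$$
with similar formulas for $f_3$ and $f_4$. Taking $V$ near infinity, we see that each $L'(f,0)$ and each $L'(\chi,-1)$ can be written in terms of logarithms and values of this one series at arbitrarily small algebraic arguments.

Part (i) of Theorem~\ref{T:Main} is explicit. Let $K$ have discriminant $d_K$, let $\cO_c$ be its order of conductor $c$, and let $h_c$ and $u_c$ be the class number and the number of units of $\cO_c$. Let $I_c$ be the group of invertible fractional $\cO_c$-ideals. For $w\in\{0,2\}$ let $X_w(c)$ be the finite set of homomorphisms $\psi:I_c\to\C^\times$ with $\psi(\alpha\cO_c)=\alpha^w$ for all $\alpha\in K^\times$. The conductor $c_\psi$ is the least divisor of $c$ such that $\psi$ factors through $I_{c_\psi}$. Put
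$$g_\psi=\sum_{\fb}\psi(\fb)q^{\Nm\fb}=\sum_{n\geq1}a_nq^n,$$
where $\fb$ runs over the integral ideals of $\cO_{c_\psi}$ prime to $c_\psi$. This is a newform of weight $w+1$, unless $w=0$ and $\psi^2=1$; in that case $L'(g_\psi,-1)$ is a rational multiple of some $L'(\chi,-1)$ (see Lemma~\ref{L:Forms}). With the convention that the divisor sum $\sigma_3$ vanishes at non-integers, define
\begin{align*}
\beta_c(\psi)&=\prod_{p^r\,\|\,c/c_\psi}\left(\sigma_3(p^r)-p^{1-w/2}a_p\,\sigma_3(p^{r-1})+p^2\chi_{d_Kc_\psi^2}(p)\,\sigma_3(p^{r-2})\right),\\
S_w(\fa)&=\sum_{\psi\in X_w(c)}\beta_c(\psi)\,\psi(\fa)\,L'\left(g_\psi,\tfrac w2-1\right)\qquad(\fa\in I_c).
\end{align*}
If $\tau\in\HH$ is a root of a primitive integral quadratic polynomial with leading coefficient $a>0$ and discriminant $D=d_Kc^2$, then $\fa=\Z a+\Z a\tau$ lies in $I_c$ and has norm $a$. We set
\begin{equation}\label{E:GL}
G_3(\tau)=\frac{120u_c}{h_c|D|}\Re S_2(\fa),\qquad G_1(\tau)=-\frac{120u_c}{h_c|D|}\,a\,S_0(\fa).
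\end{equation}
Finally, let $\cF=\{\tau\in\HH:|\tau-n|\geq N^{-1/2}\text{ for all }n\in\Z\}$. Every value of $s_j$ is taken on $\cF$.

\begin{theorem}\label{T:Explicit}
Let $\tau\in\cF$ be imaginary quadratic, and suppose that $k=s_j(\tau)$ is admissible. Then
$$f_j(k)=\Phi_3(\tau)+\Phi_1(\tau),\qquad\text{where}\quad\Phi_i(\tau)=\frac{NG_i(N\tau)-G_i(\tau)}{N^2-1}\in\cL_i.$$
\end{theorem}

The proof of Theorem~\ref{T:Explicit} uses classical tools. The new step is Theorem~\ref{T:Main}(ii). One cannot just invert Theorem~\ref{T:Explicit} by characters of a class group, because the condition $k\in V$ retains only a small and irregular set of classes. Instead we prove a unique continuation principle for $\Q$-linear spans. It comes from difference equations of arbitrarily small diameter, which exist because few integers have a divisor between $J$ and $2J$.

In Section~\ref{S:Further} we evaluate three entries of the tables in \cite{SamartII} that \cite{ZhengIII} lists as open, relate the three families at non-singular parameters, and prove a sharp inequality between $\Phi_1$ and $\Phi_3$.

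\section{Proof of the main theorem}\label{S:Proof}

From now on $q=e^{2\pi i\tau}$, $y=\Im\tau$ and $\omega(\tau)=-1/(N\tau)$. As in \cite{Rogers}, we use the function
$$G(\tau)=2\pi y-240\Re\sum_{n\geq1}\frac{\sigma_3(n)}{n}q^n,\qquad\text{and we put}\quad\Phi(\tau)=\frac{NG(N\tau)-G(\tau)}{N^2-1}.$$
Thus $G$ is the real part of a primitive of $-2\pi iE_4$. Both $G$ and $\Phi$ are harmonic, and invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto-\bar\tau$.

The proof rests on three propositions. The first extends Rogers' identity by a continuation argument like those of \cite{RV,ZhengIII}.

\begin{proposition}\label{P:Domain}
If $\tau\in\cF$ and $s_j(\tau)$ is admissible, then $f_j(s_j(\tau))=\Phi(\tau)$.
\end{proposition}

\begin{proposition}\label{P:CM}
If $\tau\in\HH$ is imaginary quadratic, then $G(\tau)=G_3(\tau)+G_1(\tau)$.
\end{proposition}

\begin{proposition}\label{P:Span}
Let $\cS\subset\HH$ be an orbit of $\mathrm{GL}_2^+(\Q)$, and let $W\subset\HH$ be a nonempty open set. Then the $\Q$-span of $\Phi(\cS\cap W)$ contains $G(\tau)$ for every $\tau\in\cS$.
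\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:Domain}]
It is classical that $t$ is a Hauptmodul for $\Gamma_0(N)$, that $t\circ\omega=\kappa^2/t$, and that $\cF\cap\{|\Re\tau|\leq\frac12\}$ is a fundamental domain for the group generated by $\Gamma_0(N)$ and $\omega$. On the circle $|\tau|^2=1/N$ we have $\omega(\tau)=-\bar\tau$, so $|t|=\kappa$ on $\partial\cF$. Hence $t$ maps the interior of $\cF/\Z$ conformally onto $\kappa<|t|<\infty$, and $s_j$ maps it conformally onto $\C\setminus[0,4\kappa]$. A point of $[0,4\kappa]$ has at most two preimages in $\cF/\Z$, and they are exchanged by $\tau\mapsto-\bar\tau$. Only $0$ can fail to have a preimage; this happens for $j=2$, where it corresponds to the cusp $\frac12$. So $\Phi|_{\cF}$ defines a continuous function of $k\in s_j(\cF)$, harmonic off $[0,4\kappa]$.

By \cite[Thm.~2.3]{Rogers}, in the form given in \cite[\S2]{Samart}, we have $f_j(s_j(\tau))=\Phi(\tau)$ for small $q>0$. Near $q=0$ each side is $-\log|q|$ plus the real part of a power series with real coefficients, so the identity holds for all small $|q|$. Now $f_j$ is harmonic on $U_j$, because the integrand defining it is harmonic in $k$ there. As $U_j$ is connected and misses $[0,4\kappa]$, the identity holds on $U_j$. It extends to the closure because the Mahler measure is continuous in the coefficients of a polynomial of bounded degree \cite{Boyd}.
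\end{proof}

We need two lemmas for Proposition~\ref{P:CM}. The first collects known facts.

\begin{lemma}\label{L:Forms}
Let $\psi\in X_w(c)$.
\begin{enumerate}
\item[(i)] We have $\overline{\psi(\fa)}=\psi(\bar\fa)$, so $g_\psi$ has real coefficients.
\item[(ii)] If $w=0$ and $\psi^2=1$, then $L(g_\psi,s)=L(\chi',s)L(\chi,s)$, where $\chi$ is an odd primitive quadratic character and $\chi'$ is the even primitive character attached to $\chi\chi_{d_K}$. Hence $L'(g_\psi,-1)$ is a nonzero rational multiple of $L'(\chi,-1)$. For each $K$, every such $\chi$ occurs for some $c$.
\item[(iii)] Otherwise $g_\psi$ is a cuspidal newform of weight $w+1$ and level $|d_K|c_\psi^2$. Every cuspidal newform of weight $1$ or $3$ with real coefficients occurs for some $K$ and $c$.
\end{enumerate}
In all cases $L(g_\psi,\frac w2-1)=0$.
\end{lemma}

\begin{proof}
Part (i) holds because $\psi(\fa)\psi(\bar\fa)=(\Nm\fa)^w=|\psi(\fa)|^2$. Write $I_c=\widehat K^\times/\widehat\cO_c^\times$. As $c$ varies, $\psi$ runs over the Hecke characters of $K$ of infinity type $\alpha\mapsto\alpha^w$ that are trivial on $\widehat\Z^\times$, and the conductor of $\psi$ is $c_\psi\cO_1$. Those in (ii) are the ones fixed by conjugation, namely the characters $\chi\circ\Nm$ with $\chi^2=1$. This gives (ii), since $L(\chi',-1)\in\Q^\times$.

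The first claim of (iii) is the theorem of Hecke and Shimura on theta series \cite[\S3]{Ribet}. Conversely, a newform of odd weight with real coefficients has an odd quadratic nebentypus $\chi_{d_K}$ and is its own twist by it. It is therefore the theta series of a Hecke character of $K$, by \cite[\S\S3--4]{Ribet} and, in weight $1$, by \cite{DS}. As the nebentypus is $\chi_{d_K}$, that character is trivial on $\widehat\Z^\times$. The last assertion follows from the functional equation.
\end{proof}

Theta series of non-maximal orders are compared with newforms in \cite{Kani}. We need only the following special value.

\begin{lemma}\label{L:Euler}
For $\psi\in X_w(c)$ let $L_c(\psi,s)=\sum\psi(\fb)(\Nm\fb)^{-s}$, summed over all $\fb\in I_c$ contained in $\cO_c$. Then $L_c(\psi,s)/L(g_\psi,s)$ is a Dirichlet polynomial whose value at $s=\frac w2-1$ is $\beta_c(\psi)$.
\end{lemma}

\begin{proof}
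Fix a prime $p$, and let $R_r=\Z_p+p^r(\cO_1\otimes\Z_p)$ and $r_0=v_p(c_\psi)$. Invertible ideals are locally principal, so $L_c(\psi,s)$ has an Euler product. Its factor at $p$ is $P_{v_p(c)}$, where
$$P_r=\sum_{\alpha\in(R_r\cap K_p^\times)/R_r^\times}\psi_p(\alpha)\,|\Nm\alpha|_p^s\qquad(r\geq r_0).$$
For $r\geq1$ we have $R_r=R_r^\times\sqcup pR_{r-1}$. If $r=r_0\geq1$, the sum over $pR_{r-1}$ vanishes, because $\psi_p$ is nontrivial on $R_{r-1}^\times$. So in every case $P_{r_0}$ is the Euler factor of $L(g_\psi,s)$; that is,
$$P_{r_0}^{-1}=1-a_pp^{-s}+\varepsilon p^{w-2s},\qquad\varepsilon=\chi_{d_Kc_\psi^2}(p).$$
If $r>r_0$, then $\psi_p(p)=p^w$ gives
$$P_r=1+p^{w-2s}[R_{r-1}^\times:R_r^\times]P_{r-1},$$
where the index is $p-\varepsilon$ for $r=r_0+1$ and $p$ afterwards. Hence $P_{r_0+i}/P_{r_0}$ is a polynomial in $p^{-s}$. Let $b_i$ be its value at $s=\frac w2-1$, and put $a^*=p^{1-w/2}a_p$. Then
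$$b_0=1,\qquad b_1=1+p^3-a^*,\qquad b_i=1-a^*+\varepsilon p^2+p^3b_{i-1}\quad(i\geq2).$$
The solution is $b_i=\sigma_3(p^i)-a^*\sigma_3(p^{i-1})+\varepsilon p^2\sigma_3(p^{i-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:CM}]
Let $\Lambda=\Z+\Z\tau$ and $T_w(s)=\sum_{0\neq\lambda\in\Lambda}\lambda^w|\lambda|^{-2s}$. For every $\tau\in\HH$ one has, as in \cite{Bert,Samart},
\begin{equation}\label{E:EK}
G(\tau)=\frac{60y}{\pi^3}\Re T_2(3)+\frac{30y}{\pi^3}T_0(2).
\end{equation}
Indeed, the terms with $\lambda\in\Z$ contribute $2\pi y$. For $\lambda=m\tau+n$ with $m\neq0$ we have $(2\Re\lambda^2+|\lambda|^2)|\lambda|^{-6}=-\Im(\lambda^{-3})/(my)$. Since $\sum_n(m\tau+n)^{-3}=4\pi^3i\sum_{l\geq1}l^2q^{ml}$ for $m>0$, these terms contribute $-240\Re\sum_{m,l\geq1}l^2q^{ml}/m$.

The dual lattice of $\Lambda$ is $i\Lambda/y$. So Poisson summation shows that $(y/\pi)^s\Gamma(s)T_w(s)$ is invariant under $s\mapsto w+1-s$. Consequently the two terms of \eqref{E:EK} equal
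\begin{equation}\label{E:Two}
\frac{30}{y^2}\Re T_2'(0)\qquad\text{and}\qquad-\frac{30}{y^2}T_0'(-1).
\end{equation}
Now let $\tau$ be quadratic, so that $\Lambda=a^{-1}\fa$ and $y^2=|D|/(4a^2)$. The map $\lambda\mapsto\lambda\Lambda^{-1}$ is $u_c$-to-one onto the integral ideals in the class of $\fa^{-1}$, and $\lambda\Lambda^{-1}$ has norm $a|\lambda|^2$. Orthogonality of characters gives
$$T_w(s)=\frac{u_c}{h_c}\,a^{s-w}\sum_{\psi\in X_w(c)}\psi(\fa)L_c(\psi,s).$$
(The set $X_w(c)$ is empty only if $w=2$ and $u_c>2$, and then $T_2=0$.) By Lemmas~\ref{L:Forms} and~\ref{L:Euler}, the two numbers in \eqref{E:Two} are $G_3(\tau)$ and $G_1(\tau)$.
\end{proof}

We turn to Proposition~\ref{P:Span}. For $0<\delta<1$, call a map $\gamma(z)=\mu z+\nu$ \emph{$\delta$-small} if $\mu,\nu\in\Q$, $|\mu-1|\leq\delta$ and $|\nu|\leq\delta$. Let $\rho_J$ be the density of the set of integers having a divisor in $(J,2J]$. We use the theorem of Erd\H{o}s \cite{Erdos}, which sharpens a result of Besicovitch, that $\rho_J\to0$ as $J\to\infty$.

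\begin{lemma}\label{L:Relation}
Let $F$ be $\Phi$ or $\Phi\circ\omega$, and let $0<\delta<1$. There are a finite nonempty set $\Gamma$ of $\delta$-small maps and nonzero rational numbers $r_\gamma$ such that $\sum_{\gamma\in\Gamma}r_\gamma F(\gamma z)$ is constant on $\HH$.
\end{lemma}

\begin{proof}
We have $\Phi=\Re\widetilde\Phi$ with $\widetilde\Phi'=-2\pi iE$, where
$$E(\tau)=\frac{N^2E_4(N\tau)-E_4(\tau)}{N^2-1}=1+\sum_{m\geq1}e(m)q^m.$$
The $e(m)$ are rational, and $e(dm')=e(d)\sigma_3(m')$ if $m'$ is prime to $dN$. Also $E(\omega(\tau))=-N^2\tau^4E(\tau)$, so that $(\widetilde\Phi\circ\omega)'(\tau)=2\pi iN\tau^2E(\tau)$.

Choose an integer $J\geq2/\delta$ with $\rho_J<\delta^2/24$, and let $n=((2J)!)^r$ with $r$ large. Note that $N\mid n$. Introduce rational unknowns $x_{a,b}$, indexed by the integers $a,b$ with
$$J<a\leq(1+\delta)J,\qquad0\leq b<\frac{\delta n}{2J}.$$
There are at least $\delta^2n/4$ of them. We look for a nonzero solution of
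\begin{equation}\label{E:System}
\sum_{a,b}x_{a,b}\,b^l\,E\bigl(a(\tau+b/n)\bigr)=0\qquad(\tau\in\HH;\ l=0,1,2).
\end{equation}

Fix $l$, and put $C_a(X)=\sum_bx_{a,b}b^lX^b$ and $\zeta=e^{2\pi i/n}$. The constant term of \eqref{E:System} imposes one condition. For $m\geq1$ the coefficient of $q^m$ is $\sum_{a\mid m}e(m/a)C_a(\zeta^m)$. We group the $m$ according to $d=\gcd(m,n)$. Then $\zeta^m$ has order $n/d$, and $a\mid m$ if and only if $a\mid d$. Exactly $\varphi(n/d)$ residue classes modulo $n$ belong to a given $d$.

Suppose first that $v_p(d)<v_p(n)$ for all $p\mid n$. Then $m/d$ is prime to $n$, and the coefficient of $q^m$ is
$$\sigma_3(m/d)\sum_{a\mid d}e(d/a)C_a(\zeta^m).$$
It vanishes for all these $m$ if the cyclotomic polynomial of order $n/d$ divides the polynomial $\sum_{a\mid d}e(d/a)C_a(X)$. This amounts to $\varphi(n/d)$ rational linear conditions, and to none if $d$ has no divisor in $(J,2J]$. So these $d$ impose at most $\rho_Jn$ conditions altogether.

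For the other $d$ we ask that the same cyclotomic polynomial divide every $C_a$, which is at most $J\varphi(n/d)$ conditions. The residue classes concerned are divisible by $p^r$ for some prime $p\leq2J$, so there are at most $2J2^{-r}n$ of them.

Thus \eqref{E:System} follows from at most $3(1+\rho_Jn+2J^22^{-r}n)$ homogeneous rational linear conditions. For large $r$ this is less than $\delta^2n/4$, and a nonzero solution exists.

Put $z=J\tau$ and $\gamma_{a,b}(z)=az/J+ab/n=a(\tau+b/n)$. These maps are distinct and $\delta$-small. The derivatives with respect to $\tau$ of
$$\sum_{a,b}\frac{x_{a,b}}{a}\,\widetilde\Phi(\gamma_{a,b}z)\qquad\text{and}\qquad\sum_{a,b}\frac{x_{a,b}}{a^3}\,(\widetilde\Phi\circ\omega)(\gamma_{a,b}z)$$
are constant multiples of $\sum x_{a,b}E(\gamma_{a,b}z)$ and $\sum x_{a,b}(\tau+b/n)^2E(\gamma_{a,b}z)$. Both vanish by \eqref{E:System}. Take real parts, and let $\Gamma=\{\gamma_{a,b}:x_{a,b}\neq0\}$.
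\end{proof}

Call an open set $Z\subset\HH$ \emph{saturated} if for every sufficiently small $\delta$ there is a finite nonempty set $\Gamma$ of $\delta$-small maps with the following property: there is no $z\in\HH$ for which exactly one of the points $\gamma z$, $\gamma\in\Gamma$, lies outside $Z$. The next lemma adapts two classical facts of plane geometry, namely Tietze's local criterion for convexity and the fact that two homothetic strictly convex curves meet at most twice.

\begin{lemma}\label{L:Convex}
Let $U$ be a connected component of a saturated set $Z$.
\begin{enumerate}
\item[(i)] $U$ is convex in the Euclidean sense.
\item[(ii)] Every neighborhood of a point of $\partial U\cap\HH$ contains a line segment lying in $\partial U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not. Take two points of $U$ such that the segment between them leaves $U$, and join them by a polygonal path in $U$ with as few vertices as possible. Three consecutive vertices $p_1,p_0,p_2$ satisfy $[p_0,p_1]\cup[p_0,p_2]\subset U$ and $[p_1,p_2]\not\subset Z$. Move $p_1$ and $p_2$ a little further from $p_0$ along these two sides, and let $\Delta\subset\HH$ be the resulting closed triangle. The compact set $C=\Delta\setminus Z$ misses the two sides through $p_0$, and it contains a point off the third side.

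Hence the $\R$-linear forms $\lambda:\C\to\R$ with $\min_C\lambda<\min(\lambda(p_1),\lambda(p_2))$ make up a nonempty open set. Each real point lies on at most two supporting lines of $C$. So we can choose such a $\lambda$ for which the line $\lambda=\min_C\lambda$ crosses $\R$ at an irrational point $\xi$. In particular $\lambda(1)\neq0$. Let $z_0\in C$ attain the minimum. Then $z_0$ is interior to $\Delta$, and every $z\in\Delta$ with $\lambda(z)<\lambda(z_0)$ lies in $Z$.

Take $\Gamma$ with $\delta$ so small that $\gamma'\gamma^{-1}z_0\in\Delta$ for all $\gamma,\gamma'\in\Gamma$. The real numbers $\gamma^{-1}\xi$ are distinct, since $\xi$ is irrational. Let $\gamma_0\in\Gamma$ minimize $\lambda(\gamma^{-1}\xi)$. If $\gamma\neq\gamma_0$ has slope $\mu$, then $\lambda(z_0-\xi)=0$ gives
$$\lambda(\gamma\gamma_0^{-1}z_0)-\lambda(z_0)=\lambda(\gamma\gamma_0^{-1}\xi-\xi)=\mu\,\lambda(\gamma_0^{-1}\xi-\gamma^{-1}\xi)<0.$$
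So for $z=\gamma_0^{-1}z_0$ exactly one of the points $\gamma z$ lies outside $Z$, a contradiction.

(ii) Suppose that $\cD\subset\HH$ is an open disc centered on $\partial U$ and that $\partial U\cap\cD$ contains no segment. Then every point of $\partial U\cap\cD$ is an extreme point of $\overline U$, and it lies outside $Z$. Let $\cD'$ be the concentric disc of half the radius. By (i) we can pick $p\in\cD'\cap U$ and $p'\in\cD'\setminus\overline U$. Take $\Gamma$ with $\delta$ so small that $\gamma\cD'\subset\cD$, $\gamma p\in U$ and $\gamma p'\notin\overline U$ for all $\gamma\in\Gamma$.

The boundary of $\Omega=\bigcap_\gamma\gamma^{-1}U$ separates $p$ from $p'$, so $\partial\Omega\cap\cD'$ is infinite. For $z$ in this set all the points $\gamma z$ lie in $\overline U$, and at least one lies in $\partial U$. By saturation at least two lie in $\partial U$. By the pigeonhole principle there are a map $\theta=\gamma'\gamma^{-1}\neq\mathrm{id}$ and distinct points $z_1,z_2,z_3$ such that the $z_i$ and the $z_i'=\theta z_i$ all lie in $\partial U\cap\cD$.

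Being extreme points, the $z_i$ are not collinear. Let $B_1,B_2,B_3$ be the barycentric coordinates that they define, and let $\mu>0$ be the slope of $\theta$. Then $B_i\circ\theta=\mu B_i+t_i$ with constants $t_i$. Exchanging the two triangles replaces $t_i$ by $-t_i/\mu$. So after this exchange, if necessary, and a renumbering, we may assume $t_1,t_2\geq0$. From $z_3'-z_3=t_1(z_1-z_3)+t_2(z_2-z_3)$ and $z_i'-z_3'=\mu(z_i-z_3)$ we get
$$(\mu+t_1+t_2)z_3'=\mu z_3+t_1z_1'+t_2z_2'.$$
Since $z_3'$ is extreme, $z_3'=z_3$. This is impossible, as $\theta$ has no fixed point in $\HH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Span}]
Let $\cM$ be the $\Q$-span of $\Phi(\cS\cap W)$. Let $Z$ be the union of all open sets $W'\subset\HH$ with $\Phi(\cS\cap W')\subset\cM$. Then $Z\supset W$ and $Z+1=Z$. The set $\cS$ is dense, and it is permuted by $\omega$ and by all $\delta$-small maps.

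We claim that $Z$ is saturated. Take $\Gamma$ and $r_\gamma$ from Lemma~\ref{L:Relation} with $F=\Phi$. If $\delta$ is small, some $z\in\cS$ has all its images $\gamma z$ in $Z$, so the constant $\sum r_\gamma\Phi(\gamma z)$ lies in $\cM$. Now let $z\in\HH$, and suppose that $\gamma z\in Z$ for all $\gamma\neq\gamma_0$. The relation shows that $\Phi(\gamma_0z')\in\cM$ for all $z'\in\cS$ near $z$. Hence $\gamma_0z\in Z$, which proves the claim. The same argument with $F=\Phi\circ\omega$ shows that $\omega(Z)$ is saturated.

Suppose that $Z\neq\HH$. Then a component $U$ of $Z$ has a boundary point in $\HH$. By Lemma~\ref{L:Convex}, $U$ is convex and $\partial U\cap\HH$ contains a segment $I$. Replacing $U$ by $U+1$ if necessary, we may assume that the line through $I$ misses $0$, so that $\omega(I)$ is an arc of a circle. Near the midpoint of $I$ the boundary of $U$ coincides with $I$. Near the image of that point, the boundary of the component $\omega(U)$ of $\omega(Z)$ therefore contains no segment. This contradicts Lemma~\ref{L:Convex}(ii).

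Thus $Z=\HH$; that is, $G(\tau)\equiv NG(N\tau)\pmod{\cM}$ for all $\tau\in\cS$. For a prime $p$, the identity $\sigma_3(pm)=(1+p^3)\sigma_3(m)-p^3\sigma_3(m/p)$ gives
\begin{equation}\label{E:Hecke}
\sum_{b=0}^{p-1}G(\tau+b/p)=(1+p^3)G(p\tau)-p^2G(p^2\tau).
\end{equation}
If $N\in\{2,3\}$, we take $p=N$ and obtain $(1+p^3-p-p^2)G(p\tau)\equiv0$, where the coefficient is nonzero. If $N=4$, we take $p=2$ and obtain $8G(4\tau)\equiv9G(2\tau)-4G(4\tau)$. So $3G(\tau)\equiv4G(2\tau)$ on $\cS$, and hence $9G(\tau)\equiv16G(4\tau)\equiv4G(\tau)$. In every case $G(\cS)\subset\cM$.
\end{proof}

It remains to put the three propositions together.

\begin{proof}[Proof of Theorem~\ref{T:Explicit}]
The formula follows from Propositions~\ref{P:Domain} and~\ref{P:CM}. We check that $G_i(\tau)\in\cL_i$. The group $\Gal(\overline\Q/K)$ permutes $X_w(c)$, and $g_{\sigma\psi}=g_\psi^\sigma$. It acts transitively on the conjugates of $g=g_\psi$, since $\Q(g)$ is totally real. The sum $S_0(\fa)$ is real, because $g_{\bar\psi}=g_\psi$ for $w=0$. So, up to a rational factor independent of $\psi$, the coefficient attached to $\psi$ in \eqref{E:GL} is $\beta_c(\psi)(\psi(\fa)+\psi(\bar\fa))$.

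It follows that the total coefficient $r_g$ of $L'(g,\frac w2-1)$ is real and satisfies $r_{g^\sigma}=\sigma(r_g)$ for $\sigma\in\Gal(\overline\Q/K)$. Hence $r_g\in K\Q(g)\cap\R=\Q(g)$, and the conjugates of $g$ together contribute $\ell(g,r_g,\frac w2-1)$. Now apply Lemma~\ref{L:Forms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main} and Corollary~\ref{C:All}]
Part (i) is contained in Theorem~\ref{T:Explicit}. For (ii), fix $K$, and let $\cM_K$ be the $\Q$-span of the $f_j(k)$ with $k\in V$ belonging to $K$. The set $\cS=K\cap\HH$ is an orbit of $\mathrm{GL}_2^+(\Q)$, and the preimage $W$ of $V$ in the interior of $\cF$ is open and nonempty. By Propositions~\ref{P:Domain} and~\ref{P:Span}, $\cM_K$ contains $G(\tau)$ for every $\tau\in K\cap\HH$.

Every $\fa\in I_c$ is a rational multiple of a lattice $\Z+\Z\tau$ with $\tau$ of discriminant $d_Kc^2$. Moreover $S_w(\alpha\fa)=\alpha^wS_w(\fa)$ for $\alpha\in K^\times$. So Proposition~\ref{P:CM} gives
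$$\Re S_2(\fa)-(\Nm\fa)S_0(\fa)\in\cM_K\qquad\text{for all }c\geq1\text{ and }\fa\in I_c.$$
Replacing $\fa$ by $\sqrt{d_K}\,\fa$ multiplies the first term by $d_K$ and the second by $-d_K$. Hence each term lies in $\cM_K$. Since the squares span $K$ over $\Q$ and $S_0$ is real, we conclude that
\begin{equation}\label{E:Sep}
\Re(\alpha S_w(\fa))\in\cM_K\qquad(\alpha\in K,\ \fa\in I_c,\ w\in\{0,2\}).
\end{equation}

Let $\psi\in X_w(c)$ have conductor $c$, so that $\beta_c(\psi)=1$. Put $g=g_\psi$ and let $r\in\Q(g)$. Let $K_\psi$ be the number field generated over $K$ by the values of $\psi$. Summing over representatives $\fa$ of the ideal classes and using orthogonality, we get
$$\sum_{\fa}\Tr_{K_\psi/K}\left(\frac{r}{\psi(\fa)}\right)S_w(\fa)=h_c\sum_\sigma\sigma(r)L'\left(g^\sigma,\tfrac w2-1\right),$$
where $\sigma$ runs over the $K$-embeddings of $K_\psi$ in $\C$. The right-hand side is the real number $h_c[K_\psi:K\Q(g)]\,\ell(g,r,\frac w2-1)$. By \eqref{E:Sep} it lies in $\cM_K$.

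By Lemma~\ref{L:Forms}, $\cM_K$ therefore contains every $L'(\chi,-1)$, and each of the remaining generators of $\cL$ lies in $\cM_K$ for the field $K$ given by the nebentypus of $g$. This proves both statements.
\end{proof}

\section{Further formulas for the three families}\label{S:Further}

We begin with some instances of Theorem~\ref{T:Explicit}. Write $d_n=L'(\chi_{-n},-1)$. For $n=24,96,168$ let $M_n^\pm=L'(g_\psi,0)$, where $g_\psi$ is the form of weight $3$ and level $n$ with $a_3=\pm3$; for $n=168$ we require also $a_2=-2$.

\begin{corollary}\label{C:Table}
We have
\begin{align*}
f_4\left(s_4(\sqrt{-42}/2)\right)&=\tfrac{10}{21}\left(M_{168}^++M_{168}^-+20d_3+4d_8\right),\\
f_4\left(s_4(\sqrt{-42}/6)\right)&=\tfrac{10}{7}\left(M_{168}^+-M_{168}^--20d_3+4d_8\right),\\
f_4\left(s_4(\sqrt{-6}/3)\right)&=\tfrac{5}{16}\bigl(4M_{96}^+-4M_{96}^-+28M_{24}^+-12M_{24}^-\\
&\qquad\qquad-28d_3-24d_4+8d_8+d_{24}\bigr).
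\end{align*}
\end{corollary}

These parameters are recorded in \cite[\S1.3]{ZhengIII} as $347648256\pm141926400\sqrt6$ and
$$1207368-853632\sqrt2+697680\sqrt3-493272\sqrt6.$$
They are the three admissible parameters among the five entries listed there as open. The points $\tau$ used there are the images of ours under $\omega$, and lie outside $\cF$.

\begin{proof}
The three points lie in $\cF$, and the parameters exceed $256$. We use the values $L(\chi_D,-1)=-\frac1{12},-1,-2,-4,-6,-20$ for $D=1,8,12,21,24,56$.

At the first two points, both $\tau$ and $2\tau$ have discriminant $-168$, and $h_1=4$. Their ideals are $\fp\fb$ and $\fb$, where $\fp^2=(2)$ and $\fb$ has norm $1$ at the first point and $3$ at the second. Only the characters with $\psi(\fp)<0$ survive in $2G(2\tau)-G(\tau)$, so that
$$\Phi(\tau)=\frac{10}{21}\Biggl(\sum_{\psi(\fp)=-2}\psi(\fb)L'(g_\psi,0)-\Nm\fb\sum_{\psi(\fp)=-1}\psi(\fb)L'(g_\psi,-1)\Biggr).$$
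The two characters in the second sum have $(\chi',\chi)=(\chi_{56},\chi_{-3})$ and $(\chi_{21},\chi_{-8})$. They take the values $-1$ and $1$ at the ideal of norm $3$.

At the third point, $\tau$ and $2\tau$ have discriminants $-24$ and $-96$, with class numbers $2$ and $4$, and $a=3$ for both. The characters of conductor $1$ have $\beta_2(\psi)=9-2^{1-w/2}a_2\in\{7,11\}$. Proposition~\ref{P:CM} gives
\begin{align*}
G(\tau)&=15\left(M_{24}^+-M_{24}^-+\tfrac1{12}d_{24}-d_3\right),\\
G(2\tau)&=\tfrac{15}8\left(M_{96}^+-M_{96}^-+11M_{24}^+-7M_{24}^-+\tfrac7{12}d_{24}-11d_3-6d_4+2d_8\right),
\end{align*}
and the last formula follows.
\end{proof}

The eight formulas of \cite{Samart} come out in the same way. For instance, at $\tau=\sqrt{-18}/2$ the surviving newform $f$ has level $8$ and $\beta_3(\psi)=28-a_3=30$. This gives $f_4(614656)=\frac{20}9(30L'(f,0)+6d_3)$.

Proposition~\ref{P:Span} does not require complex multiplication. It shows that each family can be expressed through any of the three.

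\begin{corollary}\label{C:Trans}
Let $j,j'\in\{2,3,4\}$, let $k\neq0$ be admissible for $f_j$, and let $V$ be a nonempty open set of parameters admissible for $f_{j'}$. Then $f_j(k)$ is a rational linear combination of values $f_{j'}(k_i)$, with $k_i\in V$ algebraic over $\Q(k)$.
\end{corollary}

\begin{proof}
Write $k=s_j(\tau)$ with $\tau\in\cF$, and let $\cS$ be the orbit of $\tau$. By Proposition~\ref{P:Domain}, $f_j(k)$ lies in the $\Q$-span of $G(\cS)$. Now apply Propositions~\ref{P:Domain} and~\ref{P:Span} for $j'$. The values of $s_{j'}$ on $\cS$ are algebraic over $\Q(k)$ by the modular equations.
\end{proof}

Finally we compare the two terms in Theorem~\ref{T:Explicit}. The result explains why $f_2(64)$ is the only one of the eight values in \cite{Samart} without a Dirichlet term.

\begin{proposition}\label{P:Ineq}
Let $\tau\in\cF$ be imaginary quadratic and $k=s_j(\tau)$. If $k\in[0,4\kappa]$, then $\Phi_1(\tau)=0$ and $\Phi_3(\tau)\geq0$. Otherwise
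$$0<2\Phi_1(\tau)<\Phi_3(\tau),$$
and the constant $2$ cannot be increased.
\end{proposition}

\begin{proof}
Let $\cE(\tau)=30\pi^{-3}y^2T_0(2)$. This real-analytic Eisenstein series is invariant under $\mathrm{SL}_2(\Z)$ and $\tau\mapsto-\bar\tau$, and it satisfies $y^2\nabla^2\cE=2\cE$. Its Fourier expansion gives
\begin{equation}\label{E:Asym}
\cE(\tau)=\frac{2\pi}3y^2+\frac{30\zeta(3)}{\pi^2y}+O(e^{-2\pi y})\qquad(y\to\infty),
\end{equation}
and this may be differentiated. The two terms of \eqref{E:EK} are $\partial_y\cE$ and $\cE/y$. So if
$$v(\tau)=\frac{\cE(N\tau)-\cE(\tau)}{(N^2-1)y^2},\qquad\text{then}\quad\Phi_1=yv\quad\text{and}\quad\Phi_3-2\Phi_1=y^2v_y.$$
The functions $v$ and $v_y$ satisfy
$$\nabla^2v+\frac4yv_y=0,\qquad\nabla^2v_y+\frac4y\partial_yv_y-\frac4{y^2}v_y=0.$$

On $|\tau|^2=1/N$ we have $\cE(N\tau)=\cE(\omega(\tau))=\cE(\tau)$, so $v=0$ on $\partial\cF$. By \eqref{E:Asym}, $v\to2\pi/3$ as $y\to\infty$, and $y^4v_y$ tends to a positive constant. If $N=4$, then $\cF/\Z$ has a second end at $\frac12$. There put $\tau'=-1/(4\tau-2)$. Then $|\Re\tau'|\leq\frac14$ and $\cE(4\tau)-\cE(\tau)=\cE(\tau')-\cE(\tau'-\frac12)$. By \eqref{E:Asym}, $v$ and $v_y$ tend to $0$ at this end.

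The strong maximum principle \cite[Thm.~3.5]{GT} now shows that $v>0$ in the interior of $\cF$. As $\cF$ is stable under upward translation, $v_y\geq0$ on $\partial\cF$. The same principle then gives $v_y>0$ in the interior. Lastly, $\Phi_3/\Phi_1=2+yv_y/v\to2$ as $y\to\infty$.
\end{proof}

\section{Conclusion}

For $f_2$, Theorem~\ref{T:Main} covers every singular parameter. For $f_3$ and $f_4$ it says nothing about the inadmissible ones, and the formula of Theorem~\ref{T:Explicit} should not be expected there: Zheng \cite{ZhengII} found numerically that it fails for $f_4(81)$.

In Corollary~\ref{C:All} the $k_i$ are algebraic rather than rational, and our proof gives no bound for their number. One would also like the $n_i$ to be positive, so that a multiple of the sum is the Mahler measure of a single polynomial. Proposition~\ref{P:Ineq} is an obstruction. If $\cL_1\cap\cL_3=0$, as one expects, then positive $n_i$ are possible only when
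$$0\leq2r_2L'(\chi,-1)\leq r_1L'(f,0).$$
We do not know whether the strict form of these inequalities is sufficient when $j=2$ and $V=\C$.

\end{document}
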